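\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{On standard modules and Braverman-Kazhdan's asymptotic Hecke algebra in type $A$}
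\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Suzuki and Dawydiak that identifies, block by block, Braverman-Kazhdan's algebra $\J(G)$ for an inner form $G$ of $p$-adic $\GL_n$ with Lusztig's asymptotic algebra, compatibly with Hecke algebras, Schwartz algebras and Fourier transforms. The known proof combines the Iwahori-spherical case with Solleveld's comparison theorems. We assume neither. We show by counting that every standard representation is generated by a one-dimensional space of parahoric invariants. This identifies it with a simple module over Lusztig's algebra, and treats all blocks at once.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An algebraic space of Schwartz functions}
Let $G$ be the group of points of an inner form of $\GL_n$ over a non-archimedean local field $F$, with residue field of order $q$. Between the Hecke algebra $\Hs(G)$ and the Harish-Chandra Schwartz algebra $\CC(G)$ lies the algebra $\J(G)$ of Braverman-Kazhdan \cite{BK}. It consists of the Schwartz functions whose Fourier transforms continue rationally, without poles, to the standard representations. Its definition is analytic, whereas Lusztig's asymptotic algebra $J$ is built from Kazhdan-Lusztig cells. Our purpose is to explain as directly as we can why the two agree.

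\subsection{Types and the theorem of Suzuki and Dawydiak}
Fix a Bernstein block $\Rep(G)_\sS$ and its Bushnell-Kutzko or S\'echerre-Stevens type $(K,\rho)$, with idempotent $e=e_\sS$. The type supplies a tensor product $H=H(\sS)$ of affine Hecke algebras of type $\GL$, an isomorphism $\Upsilon\colon H\otimes\End(\rho)\to e\Hs(G)e$, and an equivalence $\Ff=\Hom_K(\rho,-)$ from the block to $H$-modules. Let $J=J(\sS)$ and $C=\CC(\sS)$ be the asymptotic algebra and the Schwartz completion of $H$, and let $\varphi=\phi_q\circ{}^\dagger(-)\colon H\to J$ be Lusztig's map. The rings $\Ee_\bullet$ of Fourier transforms are recalled in Section \ref{s:gen}. Consider the two panes
\begin{equation}\label{panes}
\begin{tikzcd}[column sep=small]
H\arrow[r,"\varphi"]\arrow[d]&J\arrow[r,"\tilde\phi"]\arrow[d,"\eta"]&C\arrow[d]\\
\Ee_H\arrow[r]&\Ee_J\arrow[r]&\Ee_C
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=small]
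e\Hs(G)e\arrow[r]\arrow[d]&e\J(G)e\arrow[r]\arrow[d]&e\CC(G)e\arrow[d]\\
e\Ee_\Hs e\arrow[r]&e\Ee_\J e\arrow[r]&e\Ee_\CC e,
\end{tikzcd}
\end{equation}
where the unlabelled vertical arrows are Fourier transforms.

\begin{theorem}[\cite{Suz}, Thm.\ 3.2; \cite{Daw3}]\label{main}
Let $G$ be an inner form of $\GL_n$ and $\sS$ any inertial class.
\begin{enumerate}
\item[(a)] Each simple tempered $H$-module extends uniquely to a $J$-module. These actions define an isomorphism $\eta\colon J\to\Ee_J$. There is a unique homomorphism $\tilde\phi$ making the left pane commute. In both panes the horizontal arrows are injective and the vertical arrows are isomorphisms.
\item[(b)] The map $\Upsilon$ extends to an isomorphism of Fr\'echet algebras $C\otimes\End(\rho)\to e\CC(G)e$, which restricts along $\tilde\phi$ to an isomorphism
\[
J\otimes\End(\rho)\xrightarrow{\ \sim\ }e\J(G)e.
\]
Together with the maps $\Upsilon_\Ee\colon\xi\otimes u\mapsto(\xi_{\Ff\pi}\otimes u)_\pi$ on the bottom row, these form an isomorphism of commutative diagrams from the left pane, tensored with $\End(\rho)$, to the right pane.
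\item[(c)] The map $\tilde\phi$ is the specialization of Lusztig's formal inverse of $\varphi$. That is, if $\varphi^{-1}(t_w)=\sum_xa_{x,w}(v)T_x$, then each $a_{x,w}$ is a rational function regular at $v=q^{1/2}$, and $\tilde\phi(t_w)=\sum_xa_{x,w}(q^{1/2})T_x$.
\end{enumerate}
\end{theorem}

Suzuki stated the identification for $\GL_n$. Dawydiak \cite{Daw3} proved it in the above form from two substantial inputs. The first is the Iwahori-spherical case, parts (a) and (c). It was put forward in \cite{BK} and completed in \cite{Daw1,Daw2}, and for (a) independently in \cite{BKK}; it rests on the geometric classification of Hecke algebra modules by Kazhdan-Lusztig. The second is Solleveld's work \cite{Sol}, which extends $\Upsilon$ to Schwartz algebras and shows that $\Ff$ preserves standard modules.

We use none of these results. Apart from general facts about cells, types and harmonic analysis, our one input is Xi's description \cite{Xi} of $J$ as a sum of matrix rings. This is a combinatorial statement about the ring $J$ alone, in which neither $q$, $\varphi$ nor $G$ appears.

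The idea is as follows. Standard representations and simple $J$-modules each form an affine variety, and the points of each variety parametrize the simple $H$-modules. A parahoric idempotent of rank one gives a morphism $\kappa$ from the first variety to the second. It is surjective for reasons of dimension, so it permutes the finitely many simple modules with a given central character. This permutation is triangular for the Langlands order, so it is trivial. We never need to know that $\Ff$ commutes with parabolic induction.

\subsection{Relation to earlier work}
Distinguishing a Langlands quotient by a $K$-type of multiplicity one is Vogan's idea; for $p$-adic $\GL_n$ see \cite{SZ} and the degenerate Whittaker models of \cite{Zel}. Our rank one idempotents are central to the study of $J$ by Chapelier-Laget, Guilhot, Little and Parkinson \cite{CGLP}. Lemma \ref{cells} and Corollary \ref{simples} are type $A$ forms of results of Lusztig and Xi \cite{Lus3,Xi07}; compare \cite{KX,BDD}. Step 4 of Proposition \ref{standard} follows \cite[Cor.\ 2.6]{BK}. Covering the unramified characters by positive chambers is how \cite{Suz} computes the centre of $\J(G)$. The use of cocentres in Section \ref{s:formulas} comes from \cite{BDD,Daw1}. We have not found the counting argument elsewhere.

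In Section \ref{s:app} we also recover the $\mathrm{Aut}(\C)$-stability of $\J(G)$ from \cite{Daw3}, without examining simple characters. We do not revisit the categorical results of that paper.

\section{Generalities on Paley-Wiener theorems, cells, and types}\label{s:gen}

\subsection{Standard representations and Paley-Wiener theorems}
Until Section \ref{s:app}, $G$ may be any finite product of groups $\GL_m(D)$, with each $D$ a finite-dimensional division algebra over $F$. For a Levi subgroup $M$, let $\X(M)$ be its torus of unramified characters and $\X(M)_u$ the Zariski-dense subgroup of unitary ones. For a parabolic $P$ with Levi factor $M$, call $\nu\in\X(M)$ \emph{$P$-positive} if $|\nu|$ lies in the closed positive chamber of $P$. Every $\nu$ is $P$-positive for some $P$, and a unitary $\nu$ is $P$-positive for all $P$.

Let $\XX$ be the set of conjugacy classes of pairs $(M,\omega)$, with $\omega$ irreducible essentially square-integrable and $i_P^G\omega\in\Rep(G)_\sS$. Below, $\omega$ always denotes a unitary base point. We use the following classical facts.
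\begin{enumerate}
\item[(R1)] The set $\XX$ is a finite disjoint union of varieties $\X(M)/\Gamma$, via $\nu\mapsto(M,\omega\nu)$, where $\Gamma$ is a finite group of automorphisms preserving $\X(M)_u$. The semisimplification of $i_P^G(\omega\nu)$ depends only on the point of $\XX$. Cuspidal support is a finite morphism from $\XX$ to the spectrum of the centre of the block \cite{Ber,Wal}.
\item[(R2)] The $i_P^G(\omega\nu)$ with $\nu$ unitary are irreducible, and they exhaust the irreducible tempered representations in the block \cite{DKV,Bad}.
\item[(R3)] The $i_P^G(\omega\nu)$ with $\nu$ $P$-positive are the standard representations in the block. Each has a unique irreducible quotient $\pi_\delta$, where $\delta=(M,\omega\nu)$, and $\delta\mapsto\pi_\delta$ is a bijection from $\XX$ onto the irreducible representations in the block. There is a partial order on $\XX$ such that every composition factor of $i_P^G(\omega\nu)$ is a $\pi_{\delta'}$ with $\delta'\le\delta$ \cite[XI.2.11, XI.2.13]{BW}.
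\end{enumerate}

Let $\Ee_\CC$ be the ring of families of operators $\xi_\pi$ on the irreducible tempered representations that are compatible with isomorphisms, are biinvariant under some compact open subgroup, and have all the functions $\nu\mapsto\xi_{i_P^G(\omega\nu)}$ smooth on $\X(M)_u$. Harish-Chandra's theorem \cite{Wal} says that $f\mapsto(\pi(f))_\pi$ is an isomorphism $\CC(G)\to\Ee_\CC$. Likewise, by Bernstein's theorem \cite{Ber}, it identifies $\Hs(G)$ with the ring $\Ee_\Hs$ of biinvariant endomorphisms of the forgetful functor on admissible representations that are regular in unramified twists.

The subring $\Ee_\J\subset\Ee_\CC$ is defined by requiring that, for all $P$ and $\omega$, the function $\nu\mapsto\xi_{i_P^G(\omega\nu)}$ extend to a rational function on $\X(M)$ regular at every $P$-positive $\nu$. By definition $\J(G)$ is the preimage of $\Ee_\J$ in $\CC(G)$.

\subsection{Affine Hecke algebras and cells}
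Let $W=\prod_i(\Z^{r_i}\rtimes\mathfrak S_{r_i})$, with finite part $W_f$, and let $|w|$ be the norm of the translation part of $w$. Let $\HH$ be the Hecke algebra of $W$ with parameter $v^{2f_i}$ on the $i$th factor, where $f_i\in\Z_{\ge1}$. Put $v_w=\prod_iv^{f_i\ell(w_i)}$, and take $\HH$ over
\[
\Rr=\Q[v^{\pm1},\Pi^{-1}],\qquad\Pi=\sum_{w\in W_f}v_w^2 .
\]
Then $H$ is the specialization of $\HH$ to $\C$ at $v=q^{1/2}$, under which $v_w^2$ becomes $q_w$. The trace $\tau$ is defined by $\tau(T_w)=\delta_{w,1}$, and $\tau(T_wT_{x^{-1}})=v_w^2\delta_{w,x}$. Opdam's algebra $C$ \cite{Opd} consists of the sums $\sum c_wT_w$ with $\sum(1+|w|)^{2r}q_w|c_w|^2<\infty$ for all $r$.

Cells, $J$ and $\varphi$ are formed factor by factor. Write $b_w={}^\dagger C_w=\pm C'_w$ for the Kazhdan-Lusztig basis and $b_xb_w=\sum_zh_{x,w,z}b_z$. From \cite{Lus2} we use the following.
\begin{enumerate}
\item[(L1)] The function $\mathbf a$ is constant on two-sided cells and increases strictly as one descends in $\le_{LR}$. If $z\le_Lw$ and $z\sim_{LR}w$, then $z\sim_Lw$. The longest element $d$ of a finite parabolic subgroup has $\mathbf a(d)=\ell(d)$; the element $t_d$ is idempotent, and $Jt_d$ is spanned by the $t_w$ with $w\sim_Ld$. The same holds on the right.
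\item[(L2)] The map $\varphi$ is a unital homomorphism, and $\varphi(b_x)t_w=\sum_{z\sim_{LR}w}h_{x,w,z}t_z$.
\item[(L3)] After $v^{-1}$-adic completion, $\varphi$ has an inverse. Thus there is a homomorphism $\varphi^{-1}\colon J\otimes\Rr\to\widehat\HH$ with $\varphi^{-1}\varphi=\mathrm{id}$, where $\widehat\HH$ is the algebra of sums $\sum a_xT_x$ with $a_x\in\Q((v^{-1}))$ and $v_xa_x\to0$.
\end{enumerate}

A \emph{partition} $\lambda$ will mean a tuple of partitions of the $r_i$, with transpose $\lambda'$. Let $W_\lambda\subset W_f$ be its Young subgroup, $w_\lambda$ the longest element of $W_\lambda$, and $t_\lambda=t_{w_\lambda}$. Let $p_\lambda$ be the idempotent proportional to $\sum_{w\in W_\lambda}T_w$. Then $b_{w_\lambda}$ is a unit multiple of $p_\lambda$. Put $N_\lambda=|W_f/W_{\lambda'}|$, and let $k_\lambda$ be the total number of parts of $\lambda'$.
\begin{enumerate}
\item[(X)] (\cite{Shi}; \cite[\S2.3, Ch.\ 8]{Xi}.) The $w_\lambda$ represent the two-sided cells. In the resulting decomposition $J=\bigoplus J_\lambda$ we have $J_\lambda\simeq\Mat_{N_\lambda}(A_\lambda)$, with $t_\lambda$ a diagonal matrix unit. Here $A_\lambda=t_\lambda Jt_\lambda$ is the representation ring of a product of general linear groups of total rank $k_\lambda$.
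\end{enumerate}
Hence, over $\C$, the variety $Y_\lambda=\Spec A_\lambda$ is smooth and irreducible of dimension $k_\lambda$. Put $Y=\coprod Y_\lambda$. The simple $J$-modules are
\[
E_y=Jt_\lambda\otimes_{A_\lambda}\C_y=\C^{N_\lambda},\qquad y\in Y_\lambda .
\]

Order the partitions totally by $\ell(w_\lambda)$, breaking ties arbitrarily. This order refines dominance. The \emph{leading partition} of a nonzero $H$-module $V$ is the largest $\lambda$ with $p_\lambda V\ne0$. It exists because $p_\lambda=1$ when $W_\lambda$ is trivial.

\subsection{Types}
Give $K$ volume $1$. The algebra $H(G,K,\rho)$ of $\End(\rho^*)$-valued functions acts on $\Ff\pi=\Hom_K(\rho,\pi)$ by $(f\psi)(u)=\int\pi(g)\psi(f(g)^tu)\,dg$. All we need from the construction of types is the following.
\begin{enumerate}
\item[(T1)] The functor $\Ff$ is an equivalence from $\Rep(G)_\sS$ to $H(G,K,\rho)$-modules.
\item[(T2)] There is an isomorphism $H\simeq H(G,K,\rho)$ under which the $T_w$ are supported on distinct double cosets $K\dot wK$, with $1+\log\|\dot w\|\asymp1+|w|$.
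\item[(T3)] Under this isomorphism, $T_w^*=T_{w^{-1}}$.
\end{enumerate}
See \cite[\S5.6]{BuK93} and \cite[Thm.\ 4.6]{Sec} for simple types, \cite{BuK99} and \cite[Thms.\ B, C]{SS} for the support-preserving passage to all blocks, and \cite{AMS} for the involutions. In these constructions $w\mapsto\dot w$ is a homomorphism, and a translation $(n_j)$ goes to a block diagonal matrix $\mathrm{diag}(\varpi_j^{n_j})$ whose blocks $\varpi_j$ have non-unit reduced norm. This gives the estimate in (T2).

The isomorphism $\Upsilon$ is given by $\Upsilon(f\otimes(u\otimes u^*))(g)=\dim\rho\,\langle u^*,f(g)^tu\rangle$, and it respects the involutions \cite[4.2.4]{BuK93}, \cite[\S4]{BHK}. Replacing $g$ by $gk$ and averaging over $k\in K$, Schur orthogonality gives
\[
\dim\rho\int\langle u^*,f(g)^tu\rangle\,\pi(g)\psi(u')\,dg=\langle u^*,u'\rangle\,(f\psi)(u).
\]
In other words,
\begin{equation}\label{fourier}
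\pi(\Upsilon(h\otimes u))=h\otimes u\quad\text{on}\quad e\pi=\Ff\pi\otimes\rho\qquad(h\in H,\ u\in\End(\rho)).
\end{equation}

Properties (T1)--(T3) also hold, with the same $H$, for the trivial character of an Iwahori subgroup of
\[
G'=\prod_i\GL_{r_i}(F_i),\qquad F_i/F\text{ unramified of degree }f_i .
\]
As in \cite{BK,Daw1}, the rings $\Ee_H,\Ee_J,\Ee_C$ are the Iwahori-biinvariant parts of $\Ee_\Hs,\Ee_\J,\Ee_\CC$ for $G'$. So whatever we prove for $G$ also applies to the left pane of \eqref{panes}.

\section{Isomorphisms of asymptotic Hecke algebras}

\subsection{Schwartz completions and tempered modules}
Call a simple $H$-module \emph{tempered} if it extends continuously to $C$.

\begin{lem}\label{schwartz}
The map $\Upsilon$ extends to an isomorphism of Fr\'echet algebras $C\otimes\End(\rho)\to e\CC(G)e$. An irreducible $\pi\in\Rep(G)_\sS$ is tempered if and only if $\Ff\pi$ is.
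\end{lem}
\begin{proof}
On functions biinvariant under a fixed compact open subgroup, the Schwartz space is defined by the norms $\|(1+\log\|g\|)^rf\|_{L^2}$ \cite{Vig}. The restriction of $f\in e\CC(G)e$ to a double coset of $K$ lies in $e\Hs(G)e$. So by (T2), $f=\sum_w\Upsilon(T_w\otimes u_w)$ with disjointly supported terms. Evaluating $\Upsilon(T_w\otimes u)^*\star\Upsilon(T_w\otimes u)$ at $1$ and using (T3) gives $\|\Upsilon(T_w\otimes u)\|_{L^2}^2=\dim\rho\cdot q_w\tr(u^*u)$. Therefore
\[
\|(1+\log\|g\|)^rf\|_{L^2}^2\asymp\sum_w(1+|w|)^{2r}q_w\tr(u_w^*u_w).
\]
The two completions thus agree, and multiplicativity follows by density. Finally, an irreducible $\pi$ is tempered exactly when one, equivalently every, nonzero matrix coefficient is a continuous functional on $\CC(G)$. Take coefficients of $e\pi$ and apply \eqref{fourier}.
\end{proof}

Apply the lemma to $G'$. By (R2) and Zelevinsky's classification of discrete series \cite[\S9]{Zel}, the simple tempered $H$-modules are the Iwahori invariants $I_\lambda(\chi)$ of the representations induced from $k_\lambda$ Steinberg representations, of sizes the parts of $\lambda'$, twisted by unitary unramified characters $\chi\in(S^1)^{k_\lambda}$.

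\begin{lem}\label{tempered}
The module $I_\lambda(\chi)$ has dimension $N_\lambda$ and leading partition $\lambda$, and $p_\lambda I_\lambda(\chi)$ is a line. The central characters of the $I_\lambda(\chi)$ lie in no closed subvariety of $\Spec Z(H)$ of dimension less than $k_\lambda$.
\end{lem}
\begin{proof}
By the Iwasawa decomposition, the restriction of $I_\lambda(\chi)$ to the Hecke algebra of $W_f$ is induced from the sign character for $W_{\lambda'}$. So its dimension is $N_\lambda$. By Mackey's formula, the rank of $p_\mu$ is the number of $0$-$1$ matrices (one for each factor) with row sums $\mu$ and column sums $\lambda'$. This number is $1$ for $\mu=\lambda$, and is $0$ unless $\lambda$ dominates $\mu$ \cite[I.6]{Mac}. The central character is a morphism in $\chi\in(\C^\times)^{k_\lambda}$ with finite fibres, and the unitary $\chi$ are Zariski dense.
\end{proof}

\subsection{Cells and parahoric idempotents}
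Let $\beta\colon J\to H$ be the linear bijection $t_w\mapsto b_w$. By (L1), the subspaces $H_{>\lambda}=\beta(\bigoplus_{\mu>\lambda}J_\mu)$ and $H_{\ge\lambda}=\beta(J_\lambda)\oplus H_{>\lambda}$ are ideals.

\begin{lem}\label{cells}
Write $p=p_\lambda$, $t=t_\lambda$ and $\bar H=H/H_{>\lambda}$.
\begin{enumerate}
\item[(a)] We have $\varphi(H_{>\lambda})J_\lambda=0$ and $\varphi(p)J_\lambda=tJ$.
\item[(b)] The rule $hp\mapsto\varphi(h)t$ is an isomorphism of $H$-modules $\bar Hp\to Jt$. It restricts to an algebra isomorphism $p\bar Hp\to A_\lambda$ and respects the right actions of these algebras.
\item[(c)] The ideal $H_{>\lambda}$ is generated by the $p_\mu$ with $\mu>\lambda$.
\end{enumerate}
The same holds for $\HH$ and $J\otimes\Rr$.
\end{lem}
\begin{proof}
Property (L2) says that $\beta$ induces an isomorphism of left $H$-modules
\begin{equation}\label{cellmod}
J_\lambda\xrightarrow{\ \sim\ }H_{\ge\lambda}/H_{>\lambda}.
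\end{equation}
The left ideal $Hp$ has as basis the $b_w$ with $ws<w$ for all simple reflections $s\in W_\lambda$. These $w$ satisfy $w\le_Lw_\lambda$, and they include the left cell of $w_\lambda$. So (L1) gives $\bar Hp=\beta(Jt)$ inside $\bar H$. Symmetrically $p\bar H=\beta(tJ)$, and intersecting gives $p\bar Hp=\beta(A_\lambda)$.

Now (a) follows from \eqref{cellmod}. So does the module isomorphism in (b), because $\beta(t)$ is a unit multiple of $p$; it carries $p\bar Hp$ onto $A_\lambda$. For $h\in H$ and $h'\in pHp$ we have $\varphi(h')t\in tJt$, whence $\varphi(hh')t=\varphi(h)t\cdot\varphi(h')t$. This finishes (b).

By (X) and (b), $J_\lambda=Jt\cdot tJ=\varphi(H)\,tJ$. Applying \eqref{cellmod} gives $H_{\ge\lambda}=HpH+H_{>\lambda}$, and (c) follows by descending induction.
\end{proof}

Thus if $V$ has leading partition $\lambda$, it is an $\bar H$-module and $p_\lambda V$ is an $A_\lambda$-module. A vector of $p_\lambda V$ on which $A_\lambda$ acts by the character $y$ defines an $H$-map
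\begin{equation}\label{univ}
E_y=\bar Hp_\lambda\otimes_{A_\lambda}\C_y\longrightarrow V .
\end{equation}
The homomorphisms $Z(H)\to p_\lambda\bar Hp_\lambda=A_\lambda$ define a morphism $Y\to\Spec Z(H)$, which sends $y$ to the central character of $E_y$.

\begin{cor}\label{simples}
As an $H$-module, $E_y$ has a unique simple quotient $L_y$. The map $y\mapsto L_y$ is a bijection from $Y$ onto the simple $H$-modules, and $p_\lambda L_y=\C_y$ for $y\in Y_\lambda$.
\end{cor}
\begin{proof}
The line $p_\lambda E_y=\C_y$ generates $E_y$, so a submodule is proper exactly when $p_\lambda$ kills it. Hence there is a unique maximal submodule. The quotient $L_y$ has leading partition $\lambda$ and $p_\lambda L_y=\C_y$, so it determines $y$. Conversely, a simple module $L$ is finite-dimensional. If $\lambda$ is its leading partition, then $A_\lambda$ has an eigenvector in $p_\lambda L$, and \eqref{univ} shows that $L$ is some $L_y$.
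\end{proof}

\subsection{Standard modules}
Put $V_P(\nu)=\Ff(i_P^G(\omega\nu))$. We use the compact picture for a maximal compact subgroup containing $K$; all maximal compact subgroups of $G$ are conjugate. Then the $V_P(\nu)$ are realized on one finite-dimensional space $V_P$, on which $H$ acts by matrices over $R=\mathcal O(\X(M))$.

\begin{prop}\label{standard}
There is an isomorphism of varieties $\kappa\colon\XX\to Y$ with the following property. Given $(M,\omega)$ and $P$, let $Y_\lambda$ be the image of $\X(M)$. Then there is an invertible-on-$P$-positive-characters matrix $\alpha_P\in\Hom(\C^{N_\lambda},V_P)\otimes R$ whose values are $H$-maps
\[
\alpha_P(\nu)\colon E_{\kappa(\nu)}\longrightarrow V_P(\nu).
\]
That is, $\alpha_P(\nu)$ is regular in $\nu$, and is an isomorphism whenever $\nu$ is $P$-positive.
\end{prop}
\begin{proof}
\emph{Step 1: construction.} By (R2) and Lemma \ref{schwartz}, $V_P(1)$ is some $I_\lambda(\chi)$. The rank of an idempotent is its trace, so it is constant on the connected variety $\X(M)$. By Lemma \ref{tempered}, every $V_P(\nu)$ therefore has dimension $N_\lambda$ and leading partition $\lambda$, and $p_\lambda V_P(\nu)$ is a line.

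Let $\kappa(\nu)\in Y_\lambda$ be the character by which $A_\lambda$ acts on this line. Its value on the class of $h\in p_\lambda Hp_\lambda$ is $\tr(h,V_P(\nu))$. This is regular in $\nu$, and by (R1) it depends only on the point of $\XX$. So we have a morphism $\kappa\colon\XX\to Y$.

The rank one projective module $p_\lambda(V_P\otimes R)$ over the Laurent polynomial ring $R$ is free. A generator defines, by \eqref{univ}, nonzero maps $\alpha_P(\nu)$ depending regularly on $\nu$. In particular,
\begin{equation}\label{factor}
L_{\kappa(\nu)}\text{ is a composition factor of }V_P(\nu).
\end{equation}
By (T1), $Z(H)$ is the centre of the block, and \eqref{factor} shows that $\kappa$ is a morphism over $\Spec Z(H)$. Hence $\kappa$ is finite, by (R1).

\emph{Step 2: $\kappa$ is surjective.} The set $\kappa(\XX)\cap Y_\lambda$ is closed. By (R2) and Lemma \ref{schwartz}, every $I_\lambda(\chi)$ is some $V_P(\nu)$. So the image of this set in $\Spec Z(H)$ contains the central characters of all the $I_\lambda(\chi)$. By Lemma \ref{tempered} the set has dimension at least $k_\lambda$. Since $Y_\lambda$ is irreducible of that dimension, the set is all of $Y_\lambda$.

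\emph{Step 3: $\kappa$ is an isomorphism.} By (R3) and Corollary \ref{simples}, we may define $\sigma\colon\XX\to\XX$ by
\[
\Ff\pi_{\sigma(\delta)}\simeq L_{\kappa(\delta)} .
\]
This map is surjective by Step 2, and it preserves the finite fibres of $\XX\to\Spec Z(H)$. So it permutes each fibre. By \eqref{factor} and (R3), $\sigma(\delta)\le\delta$. If $\sigma^m(\delta)=\delta$ with $m\ge1$, then $\delta\ge\sigma(\delta)\ge\dots\ge\sigma^m(\delta)=\delta$. Thus $\sigma$ is the identity:
\begin{equation}\label{match}
\Ff\pi_\delta\simeq L_{\kappa(\delta)}\quad\text{for all }\delta\in\XX .
\end{equation}
In particular $\kappa$ is bijective. A finite bijective morphism from a reduced complex variety to a smooth one is an isomorphism.

\emph{Step 4: positive $\nu$.} If $\nu$ is $P$-positive, then by (R3) and \eqref{match} the only simple quotient of $V_P(\nu)$ is $L_{\kappa(\nu)}$, which is not killed by $p_\lambda$. The cokernel of $\alpha_P(\nu)$ is killed by $p_\lambda$, so it is zero. Source and target both have dimension $N_\lambda$, so $\alpha_P(\nu)$ is an isomorphism.
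\end{proof}

\begin{rem}
We used (T2) and (T3) only to know that $\Ff$ matches tempered irreducibles. So preservation of temperedness already forces preservation of standard modules. In \cite{Daw3} the latter is a separate input, which depends on how the types are constructed.
\end{rem}

\subsection{The Paley-Wiener theorem for $J$}
By Proposition \ref{standard}, each simple tempered $H$-module $V$ is isomorphic to some $E_y$, and so extends to a $J$-module. The extension is unique. Indeed, any extension is a simple $J$-module $E_{y'}$ with $L_{y'}\simeq V$. This determines $y'$, and by Schur's lemma the $H$-isomorphism $E_{y'}\to V$ is unique up to a scalar. Write $j_V$ for the action of $j\in J$ on $V$.

\begin{prop}\label{PW}
The map $\eta_G\colon j\otimes u\mapsto(j_{\Ff\pi}\otimes u)_\pi$ is an algebra isomorphism $J\otimes\End(\rho)\to e\Ee_\J e$.
\end{prop}
\begin{proof}
On $i_P^G(\omega\nu)$, the idempotent $e$ acts by a projector independent of $\nu$, with image $V_P\otimes\rho$. So, removing the factor $\End(\rho)$, we must identify $J$ with the ring of families $\xi$ of operators on the simple tempered $H$-modules that are compatible with isomorphisms and satisfy the following condition: each $\xi_P(\nu):=\xi_{V_P(\nu)}$ extends rationally, with no pole at $P$-positive $\nu$.

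View $j\in J_\lambda=\Mat_{N_\lambda}(A_\lambda)$ as a matrix-valued function on $Y_\lambda$. For unitary $\nu$ with $\kappa(\nu)\in Y_\lambda$, it acts on $V_P(\nu)$ by
\[
\alpha_P(\nu)\,j(\kappa(\nu))\,\alpha_P(\nu)^{-1},
\]
and it acts by zero on the other components. This expression is rational in $\nu$ and regular at $P$-positive $\nu$. If it vanishes for all unitary $\nu$, then $j=0$ by Zariski density. So the map is well defined and injective.

Conversely, let $\xi$ be such a family, and fix a component $\X(M)/\Gamma\simeq Y_\lambda$. For unitary $\nu$ put
\[
j(\nu)=\alpha_P(\nu)^{-1}\xi_P(\nu)\,\alpha_P(\nu)\in\Mat_{N_\lambda}(\C).
\]
Since $\xi$ is compatible with isomorphisms, $j(\nu)$ is independent of $P$ and depends only on $\kappa(\nu)$. Hence $j$ extends to a single $\Gamma$-invariant rational function on $\X(M)$. For each $P$, the formula shows that $j$ is regular at the $P$-positive characters. These sets cover $\X(M)$, so $j$ is regular everywhere. Therefore
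\[
j\in\Mat_{N_\lambda}(R^\Gamma)=\Mat_{N_\lambda}(A_\lambda)=J_\lambda .
\]
Summing over the components gives a preimage of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a), (b)]
Proposition \ref{PW} for $G'$ says that $\eta=\eta_{G'}$ is an isomorphism. We must take $\tilde\phi$ to be $\eta$ followed by the inverse Fourier transform. It is injective, and $\tilde\phi\varphi$ is the inclusion of $H$ in $C$, because the $J$-actions extend the $H$-actions. The remaining assertions of (a) are the theorems of Bernstein and Harish-Chandra and the definition of $\J(G)$.

Lemma \ref{schwartz} extends $\Upsilon$ to $C\otimes\End(\rho)$. By \eqref{fourier}, the Fourier transforms intertwine $\Upsilon$ and $\Upsilon_\Ee$ on $H\otimes\End(\rho)$, and by continuity also on $C\otimes\End(\rho)$. So $\Upsilon_\Ee$ is an isomorphism in the two outer columns. In the middle column, $\Upsilon_\Ee\circ(\eta\otimes\mathrm{id})=\eta_G$ by definition. By Proposition \ref{PW} for $G$, the map $\Upsilon_\Ee$ therefore carries $\Ee_J\otimes\End(\rho)$ isomorphically onto $e\Ee_\J e$. Taking inverse Fourier transforms, $\Upsilon$ carries $\tilde\phi(J)\otimes\End(\rho)$ isomorphically onto $e\J(G)e$.
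\end{proof}

\section{Formulas for the basis elements}\label{s:formulas}
It remains to compare $\tilde\phi$ with $\varphi^{-1}$. Write $J_\Rr=J\otimes\Rr$.

\begin{lem}\label{cocentre}
We have $J_\Rr=\varphi(\HH)+[J_\Rr,J_\Rr]$.
\end{lem}
\begin{proof}
Work over $\Rr$, and let $U$ be the right side. Suppose inductively that $J_\mu\subset U$ for all $\mu>\lambda$. By (X), $J_\lambda=A_\lambda+[J_\lambda,J_\lambda]$, so it suffices to show that each $a\in A_\lambda$ lies in $U$. By Lemma \ref{cells} (b), $a=\varphi(h)t_\lambda$ for some $h\in p_\lambda\HH p_\lambda$. By Lemma \ref{cells} (a), $\varphi(h)$ has no component in $J_\mu$ for $\mu<\lambda$, and its component $j$ in $J_\lambda$ satisfies $j=t_\lambda j$. Thus $j\in U$, and $a=jt_\lambda=j-[t_\lambda,j]\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Given $x$ and $w$, use Lemma \ref{cocentre} to choose $h\in\HH$ with
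\begin{equation}\label{comm}
t_w\varphi(T_{x^{-1}})-\varphi(h)\in[J_\Rr,J_\Rr].
\end{equation}
The trace $\tau$ extends by continuity to both $\widehat\HH$ and $C$. Applying the trace $\tau\circ\varphi^{-1}$ to \eqref{comm} gives $v_x^2a_{x,w}=\tau(h)\in\Rr$. In particular $a_{x,w}$ is rational and regular at $q^{1/2}$. Now specialize \eqref{comm} at $v=q^{1/2}$ and apply the trace $\tau\circ\tilde\phi$. We find that $q_x$ times the coefficient of $T_x$ in $\tilde\phi(t_w)$ equals $\tau(h)(q^{1/2})=q_xa_{x,w}(q^{1/2})$.
\end{proof}

This completes the proof of Theorem \ref{main}. It applies to any type satisfying (T1)--(T3).

\section{Applications}\label{s:app}
Let $G$ be an inner form of $\GL_n$, with a Haar measure giving rational volumes to compact open subgroups. We have $\Hs(G)=\bigoplus_\sS\Hs(G)e_\sS\Hs(G)$. Moreover $e_\sS\J(G)e_{\sS'}=0$ for $\sS\ne\sS'$, as one sees on Fourier transforms. Hence
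\begin{equation}\label{blocks}
\J(G)=\bigoplus_\sS\Hs(G)\,e_\sS\J(G)e_\sS\,\Hs(G).
\end{equation}
So the summand for $\sS$ is Morita equivalent to $J(\sS)$, and Proposition \ref{standard} shows that the simple nondegenerate $\J(G)$-modules are the standard representations, as in \cite{Suz,Daw3}. We also recover the following result of \cite{Daw3}.

\begin{cor}
For $\gamma\in\mathrm{Aut}(\C)$, the map $f\mapsto\gamma\circ f$ is a ring automorphism of $\J(G)$. Hence a smooth representation $\pi$ extends to a $\J(G)$-module if and only if $\gamma\cdot\pi$ does.
\end{cor}
\begin{proof}
Convolution with an element of $\Hs(G)$ is given by finite sums, so it is compatible with $\gamma$. By \eqref{blocks}, it suffices to show that $\gamma$ maps each $e_\sS\J(G)e_\sS$ multiplicatively into $\J(G)$; the inverse is then given by $\gamma^{-1}$.

Applying $\gamma$ to the functions $T_w$ shows that $(K,\gamma\cdot\rho)$ satisfies (T1) and (T2). Call the new functions $T'_w$. Comparing supports, $(T'_w)^*$ is a multiple of $T'_{w^{-1}}$. For a simple reflection the multiple is $1$, because the eigenvalues are $q_s$ and $-1$. On the group $\Omega$ of length zero elements, $(T'_w)^*T'_w=\theta(w)^2$ for a positive character $\theta$. View $\theta$ as a character of $W$ trivial on the simple reflections. Then the $\theta(w)^{-1}T'_w$ satisfy (T3). Let $\Upsilon'$ be the corresponding isomorphism.

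In a single factor, $h_{x,w,z}(-v)=(-1)^{\ell(x)+\ell(w)+\ell(z)}h_{x,w,z}(v)$, and $\ell(d)\equiv\mathbf a(d)\bmod2$ for distinguished involutions $d$. Hence $t_w\mapsto(-1)^{\ell(w)+\mathbf a(w)}t_w$ is an automorphism of $J$. Combined with $v\mapsto-v$, it corresponds under $\varphi$ to the automorphism $v\mapsto-v$, $T_x\mapsto T_x$. Since $a_{x,w}\in\Q(v)$ and $\gamma(q^{1/2})=\pm q^{1/2}$, we get $\gamma(a_{x,w}(q^{1/2}))=\epsilon(w)a_{x,w}(q^{1/2})$, for signs such that $t_w\mapsto\epsilon(w)t_w$ is an automorphism of $J$.

Finally $\varphi$ is graded by $\Omega$, so $a_{x,w}\ne0$ implies $\theta(x)=\theta(w)$. By Theorem \ref{main} (c),
\[
\gamma\circ\Upsilon\bigl(\tilde\phi(t_w)\otimes u\bigr)=\epsilon(w)\theta(w)\,\Upsilon'\bigl(\tilde\phi(t_w)\otimes\gamma\cdot u\bigr).
\]
The right side lies in $\J(G)$ by Theorem \ref{main} (b). The map is multiplicative because $t_w\mapsto\epsilon(w)\theta(w)t_w$ is an automorphism and $J$ has integer structure constants.
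\end{proof}

\begin{thebibliography}{BuK99}
\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Affine Hecke algebras for Langlands parameters}, arXiv:1701.03593.
\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Un r\'esultat d'irr\'eductibilit\'e en caract\'eristique non nulle}, Tohoku Math. J. 56 (2004).
\bibitem[Ber]{Ber} J. Bernstein, \emph{Representations of $p$-adic groups}, notes by K. Rumelhart, Harvard, 1992.
\bibitem[BDD]{BDD} R. Bezrukavnikov, S. Dawydiak, G. Dobrovolska, \emph{On the structure of the affine asymptotic Hecke algebras}, Transform. Groups 28 (2023).
\bibitem[BKK]{BKK} R. Bezrukavnikov, I. Karpov, V. Krylov, \emph{A geometric realization of the asymptotic affine Hecke algebra}, preprint, 2023.
\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[BK]{BK} A. Braverman, D. Kazhdan, \emph{Remarks on the asymptotic Hecke algebra}, arXiv:1704.03019.
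\bibitem[BHK]{BHK} C. Bushnell, G. Henniart, P. Kutzko, \emph{Types and explicit Plancherel formul\ae\ for reductive $p$-adic groups}, Clay Math. Proc. 13 (2011).
\bibitem[BuK93]{BuK93} C. Bushnell, P. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, 1993.
\bibitem[BuK99]{BuK99} C. Bushnell, P. Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. 119 (1999).
\bibitem[CGLP]{CGLP} N. Chapelier-Laget, J. Guilhot, E. Little, J. Parkinson, \emph{The asymptotic Plancherel formula and Lusztig's asymptotic algebra for $\tilde{\mathsf A}_n$}, arXiv:2406.07004.
\bibitem[Daw1]{Daw1} S. Dawydiak, \emph{Denominators in Lusztig's asymptotic Hecke algebra via the Plancherel formula}, arXiv:2110.07148.
\bibitem[Daw2]{Daw2} S. Dawydiak, \emph{The asymptotic Hecke algebra and rigidity}, preprint, 2023.
\bibitem[Daw3]{Daw3} S. Dawydiak, \emph{On Braverman-Kazhdan's asymptotic Hecke algebra for inner forms of $\GL_n$}, arXiv:2606.21313.
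\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[KX]{KX} S. Koenig, C. Xi, \emph{Affine cellular algebras}, Adv. Math. 229 (2012).
\bibitem[Lus87a]{Lus2} G. Lusztig, \emph{Cells in affine Weyl groups II}, J. Algebra 109 (1987).
\bibitem[Lus87b]{Lus3} G. Lusztig, \emph{Cells in affine Weyl groups III}, J. Fac. Sci. Univ. Tokyo 34 (1987).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[Opd]{Opd} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu 3 (2004).
\bibitem[SZ]{SZ} P. Schneider, E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. reine angew. Math. 517 (1999).
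\bibitem[S\'ec]{Sec} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL(m,D)$, III: types simples}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[SS]{SS} V. S\'echerre, S. Stevens, \emph{Smooth representations of $\GL_m(D)$ VI: semisimple types}, Int. Math. Res. Not. (2012), arXiv:1009.1062.
\bibitem[Shi]{Shi} J.-Y. Shi, \emph{The Kazhdan-Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. 1179, 1986.
\bibitem[Sol]{Sol} M. Solleveld, \emph{On completions of Hecke algebras}, arXiv:1612.01776.
\bibitem[Suz]{Suz} K. Suzuki, \emph{Trace Paley-Wiener theorem for Braverman-Kazhdan's asymptotic Hecke algebra}, arXiv:2407.02752.
\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{On formal dimensions for reductive $p$-adic groups}, Israel Math. Conf. Proc. 2 (1990).
\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003).
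\bibitem[Xi02]{Xi} N. Xi, \emph{The based ring of two-sided cells of affine Weyl groups of type $\tilde A_{n-1}$}, Mem. Amer. Math. Soc. 157 (2002), arXiv:math/0010159.
\bibitem[Xi07]{Xi07} N. Xi, \emph{Representations of affine Hecke algebras and based rings of affine Weyl groups}, J. Amer. Math. Soc. 20 (2007).
\bibitem[Zel]{Zel} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}

\end{document}
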